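\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\setlist{noitemsep}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}\newtheorem{eg}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gv}{\check{\mathfrak{g}}}
\newcommand{\Gv}{\check{G}}
\newcommand{\Orb}{\mathfrak{O}}
\newcommand{\af}{\mathbf{a}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
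\newcommand{\sM}{\mathsf{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Gr}{Gr}

\title{Small modules, nilpotent covers and Springer fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a complex simple adjoint group and let $e$ be a nilpotent element of the Langlands dual Lie algebra. We prove that the graded multiplicity of a small $G$-module $V$ in the ring of functions on the nilpotent cover dual to $e$ equals the graded multiplicity of the zero weight space of $V$ in the cohomology of the Springer fibre of $e$. There is exactly one exception, in type $\mathsf G_2$. The case $e=0$ is a theorem of Broer. As a consequence, we extend Broer's formula to the cotangent bundles of all partial flag varieties.
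\end{abstract}

MSC-class: 20G05 (Primary) 17B08, 20C08 (Secondary)

\section{Introduction}

Let $G$ be a complex simple algebraic group of adjoint type, with Lie algebra $\g$, maximal torus $T$ and Weyl group $W$. A simple $G$-module $V$ is \emph{small} if none of its weights is twice a root. By a theorem of Broer \cite{Br95}, such a module occurs in degree $i$ in the ring of functions on the nilpotent cone as often as the $W$-module $V^T$ occurs in $H^{2i}$ of the flag variety. Moreover $V^L=(V^T)^{W_L}$ for every Levi subgroup $L\supseteq T$. Ambrosio and Costantini \cite[Theorem 4.4]{AC}, following a suggestion of Sommers, combined this equality with the constancy of the $G$-module $\C[\Orb]$ along birational sheets of adjoint orbits \cite{Losev}. In type $\mathsf A$ the multiplicities of small modules in $\C[\Orb]$ are then Kostka numbers, and they separate the sheets.

The same computation can be made in any type. Let $P$ be a parabolic subgroup with Levi factor $L$, let $e$ be regular nilpotent in the dual Levi subalgebra of the Langlands dual $\gv$, and let $\cB_e$ be its Springer fibre. Then $\C[T^*(G/P)]\simeq\C[G/L]$ as $G$-modules, and $H^*(\cB_e)\simeq\C[W/W_L]$ as $W$-modules \cite{AL}. So the total multiplicity of $V$ in $\C[T^*(G/P)]$ is that of $V^T$ in $H^*(\cB_e)$. The problem is whether the two agree \emph{in each degree}. This is known when $P$ is a Borel subgroup, and in type $\mathsf A$, where both sides are Kostka--Foulkes polynomials, see \cite{SW}. Sommers and Trapa \cite{ST} proved it for the adjoint module, see also \cite{Br99}, and Reeder \cite{Reeder} studied small modules on minuscule Richardson orbits. We know of no earlier solution for general $P$ and $V$.

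The problem makes sense for every nilpotent $e\in\gv$. Losev, Mason-Brown and Matvieievskyi \cite{LMBM} attach to $e$ a finite cover $\widetilde\Orb_e$ of the Barbasch--Vogan dual orbit, which has the same functions as $T^*(G/P)$ in the case above. Hikita's conjecture would recover the ring $H^*(\cB_e)$ from $\C[\widetilde\Orb_e]$, but it fails for these pairs in general \cite{HKM}.

In this paper we solve the problem for all $e$. We show in Theorem \ref{thm_main} that, for every small $V$ and every $i$,
\begin{equation}\label{eq_intro}
\dim\Hom_G\bigl(V,\C[\widetilde\Orb_e]_i\bigr)=\dim\Hom_W\bigl(V^T,H^{2i}(\cB_e)\bigr),
\end{equation}
unless $G$ is of type $\mathsf G_2$, $e$ is subregular, $V=\g$ and $i=2$. We also match the action of the component group of $e$ with that of the automorphisms of the cover. The result is an equality of characters: we do not construct a canonical isomorphism.

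As in \cite{AC}, we treat the ungraded $G$-module structure as a sharp invariant and evaluate it on small modules. The new point is that this invariant also determines the grading. In \S\ref{sec_hecke} we lift the $G$-modules underlying special unipotent bimodules to products of Kazhdan--Lusztig elements in the affine Hecke algebra. No cancellation occurs in these products at $v=1$, and this forces them to be the graded characters of the summands of $\C[\widetilde\Orb_e]$. In \S\ref{sec_small} we realize the products on the affine Grassmannian, where the theorem of Achar and Henderson \cite{AH} connects small modules with Springer theory.

Besides \cite{AH}, our main inputs are the description of unipotent bimodules in \cite{LMBM,MBMY} and the results of Ostrik and Bezrukavnikov \cite{Ostrik,Bez09} on the nilpotent cone. Lemma \ref{lem_clean} adapts a norm argument from \cite[\S5]{BV}, and a related link between Dynkin weights and affine cells appears in \cite{CO}. The averaging argument in Lemma \ref{lem_wh} is modelled on \cite{BBM}. The use of a Whittaker functor was suggested by the conjecture on $S$-duals of Slodowy slices in \cite{Nak}.

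From \eqref{eq_intro} we deduce, in \S\ref{sec_rk}, the formula for all $T^*(G/P)$, a formula for the orbits dual to distinguished elements, and a description of the centres of their centralizers.

\section{Definitions and notations}

We keep $G$, $T$ and $W$ as above. We denote by $\Lambda$ the root lattice, by $N$ the number of positive roots, by $\check\rho$ half the sum of the positive coroots and by $\cN\subset\g$ the nilpotent cone. The $\mu$-weight space of $V$ is $V_\mu$. The dual group $\Gv$ is simply-connected, and the Lie algebra of its maximal torus is $\Lambda\otimes\C$. We fix a $W$-invariant Euclidean norm on $\Lambda\otimes\mathbb R$. The representation ring of a finite group $A$ is $K(A)$.

We fix an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\gv$ with $h\in\Lambda$, and we put $\lambda:=h/2$. We write $\gv(j)$ for the $j$-eigenspace of $\ad h$. Let $Z$ be the centralizer of the triple and $A(e):=Z/Z^\circ$. The group $W\times A(e)$ acts on $H^*(\cB_e)\simeq H^*(\cB_f)$, with $W$ acting trivially on $H^0$. We set
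\[
W_\lambda:=\{w\in W\mid w\lambda-\lambda\in\Lambda\},\qquad W_0:=\{w\in W\mid w\lambda=\lambda\}.
\]
The group $W_\lambda$ is the Weyl group of the centralizer $\Gv_\lambda$ of $\exp(2\pi i\lambda)$, whose Lie algebra is $\gv_\lambda=\bigoplus_j\gv(2j)$. We give $W_\lambda$ the Coxeter structure of a chamber whose closure contains $\lambda$; any two such chambers are $W_0$-conjugate. The longest elements of $W_\lambda$ and $W_0$ are $w_\lambda$ and $w_0$. Let $\cD$ be the set of longest representatives of $W_0\backslash W_\lambda/W_0$, and let $\cc\subseteq\cD$ consist of those in the two-sided cell of $w_0$.

Let $G/H$ be a cover of the orbit of a nilpotent $e'\in\g$, and let $(e',h',f')$ be an $\mathfrak{sl}_2$-triple. We grade $\C[G/H]$ by giving degree $i\in\frac12\N$ to the $2i$-eigenspace of $h'$ in $\Hom_G(V,\C[G/H])=(V^*)^H$. Thus linear functions on $\g$ have degree $1$. The sections of an equivariant local system on the orbit form a summand of such a ring, and are graded accordingly. The \emph{graded character} of a graded $G$-module $X$ is the function on simple $G$-modules
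\[
\ch X\colon V\longmapsto\sum_i\dim\Hom_G(V,X_i)\,v^{2i}.
\]

The Hecke algebra of a finite or affine Weyl group has a basis $(H_y)$ over $\Z[v^{\pm1}]$, with $(H_s+v)(H_s-v^{-1})=0$. Its two bar-invariant bases \cite{KL} are
\[
C'_y\in H_y+\sum_{u<y}v\Z[v]H_u,\qquad C_y\in H_y+\sum_{u<y}v^{-1}\Z[v^{-1}]H_u .
\]
We write $P_{u,y}$ for the Kazhdan--Lusztig polynomials and $\af$ for Lusztig's function. The identity is the largest element in the cell preorders. We use properties P1--P15 of \cite[Chapters 14, 15]{LusHecke} and the following facts, where $C'_xC'_y=\sum_wc_{x,y}^wC'_w$.
\begin{enumerate}[label=(H\arabic*)]
\item The polynomial $c_{x,y}^w$ lies in $\N[v^{\pm1}]$, is bar-invariant and has degree at most $\af(w)$. Its exponents are congruent to $\ell(x)+\ell(y)+\ell(w)$ modulo $2$. The coefficient of $C_w$ in $C_xC_y$ is $c_{x,y}^w(-v)$.
\item If $d$ is the distinguished involution in the right (resp.\ left) cell of $y$, then $c_{d,y}^y$ (resp.\ $c_{y,d}^y$) has degree $\af(y)$.
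\item In the Hecke algebra of $W_\lambda$, the elements $D_z:=H_{w_\lambda}C_{w_\lambda z}$ form the basis dual to $(C'_z)$ for the bilinear form which makes $(H_y)$ orthonormal. This is the inversion formula \cite[Theorem 3.1]{KL}.
\item For each two-sided cell of $W_\lambda$ there is an integer $m$ with the following property. For $u$ in the cell, $H_{w_\lambda}C_u\equiv\pm v^mC_{u^*}$ modulo the span of the $C_y$ with $y<_{LR}u$, for some $u^*$ in the same cell \cite{Mathas,LusLong}.
\end{enumerate}

\section{Nilpotent covers and unipotent bimodules}

\subsection{The dual cover}

Let $\check L$ be a minimal Levi subgroup of $\Gv$ whose Lie algebra contains $e$. Let $L$ be the dual Levi subgroup of $G$, and let $P$ be a parabolic subgroup with Levi factor $L$. Let $\widetilde\Orb_L$ be the universal $L$-equivariant cover of the Barbasch--Vogan dual of $\check L\cdot e$. The image of the generalized Springer map
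\[
G\times^P\bigl(\operatorname{Spec}\C[\widetilde\Orb_L]\times\mathfrak p^\perp\bigr)\longrightarrow\g^*\simeq\g
\]
is the closure of the Barbasch--Vogan dual $\Orb$ of $\Gv\cdot e$. The preimage of $\Orb$ is the \emph{birationally induced} cover $\widetilde\Orb_e$. We put
\[
R:=\C[\widetilde\Orb_e],\qquad\Pi:=\operatorname{Aut}(\widetilde\Orb_e/\Orb),\qquad R_E:=(R\otimes E)^\Pi
\]
for every $\Pi$-module $E$. Each $R_E$ is the graded module of sections of an equivariant local system on $\Orb$.

Let $\cU$ be the enveloping algebra of $\g$, let $\cU_\lambda$ be its quotient with infinitesimal character $\lambda$, and let $\cJ$ be the maximal ideal with this infinitesimal character. By a \emph{bimodule} we mean a Harish-Chandra bimodule whose adjoint action integrates to $G$.

\begin{prop}[{\cite[Chapters 6, 9]{LMBM}, \cite[\S\S1, 3]{MBMY}}]\label{prop_lmbm}
The associated variety of $\cJ$ is $\overline\Orb$. The category of bimodules annihilated by $\cJ$ on both sides, with tensor product over $\cU/\cJ$, is monoidally equivalent to the category of finite-dimensional $\Pi$-modules. The bimodule corresponding to $E$ is isomorphic to $R_E$ as a $G$-module.
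\end{prop}

In \cite{LMBM} this is proved for the maximal cover in the equivalence class of $\widetilde\Orb_e$. That cover is $\widetilde\Orb_e$ itself, since birational induction preserves maximal covers \cite{MBMY}.

\subsection{Projective functors}

For $z\in\cD$ let $\theta_z:=|W_0|^{-1}\sum_yP_{y,z}(1)\,y\in\mathbb Q[W_\lambda]$. These elements are a $\Z$-basis of a ring $\mathsf B$ with unit $\theta_{w_0}$. Its structure constants are the values at $v=1$ of the Laurent polynomials $c_{z,z'}^{z''}/\pi_0$, where $\pi_0:=\sum_{y\in W_0}v^{2\ell(y)-\ell(w_0)}$.

We recall the following from \cite{BG}, combined with the Kazhdan--Lusztig conjecture in the form of \cite{Soergel}. For the last item see also \cite{Jantzen} and \cite[\S5]{BV}. We write $\Delta(\mu)$ for the Verma module with $\rho$-shifted highest weight $\mu$, for a positive system which makes $\lambda$ dominant.
\begin{enumerate}[label=(\alph*)]
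\item Consider the functors $\operatorname{pr}_\lambda(V\otimes-)$ on modules with generalized infinitesimal character $\lambda$. Their indecomposable summands $\Theta_z$ are indexed by $z\in\cD$, and $\Delta(y\lambda)$ occurs $P_{y,z}(1)$ times in a Verma flag of $\Theta_z\Delta(\lambda)$. The composition $\Theta_z\Theta_{z'}$ decomposes as $\theta_{z'}\theta_z$ does, and $\Theta_{z^{-1}}$ is adjoint to $\Theta_z$.
\item Consider bimodules with left generalized infinitesimal character $\lambda$ whose right action factors through $\cU_\lambda$. The simple ones $X_z$ are indexed by $\cD$, the projective cover of $X_z$ is $\Theta_z\cU_\lambda$, and $X_{w_0}=\cU/\cJ$.
\item The bimodule $X_z$ is annihilated by $\cJ$ on both sides if and only if $z\in\cc$. Moreover $\dim\Orb=2N-2k$, where $k:=\af(w_\lambda w_0)$.
\end{enumerate}

For $z\in\cc$ let $E_z$ be the simple $\Pi$-module corresponding to $X_z$. Then $z\mapsto E_z$ is a bijection from $\cc$ to the set of simple $\Pi$-modules. By (b), the multiplicity of $\Theta_z$ in $\operatorname{pr}_\lambda(V\otimes-)$ is $[X_z:V]:=\dim\Hom_G(V,X_z)$. Applying this functor to $\Delta(\lambda)$ gives
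\begin{equation}\label{eq_ungraded}
\dim V_{y\lambda-\lambda}=\sum_{z\in\cD}P_{y,z}(1)\,[X_z:V]\qquad(y\in W_\lambda).
\end{equation}

\begin{lem}\label{lem_ring}
The linear map $\mathsf B\to K(\Pi)$ which sends $\theta_z$ to $E_z$ for $z\in\cc$, and to $0$ otherwise, is a ring homomorphism.
\end{lem}

\begin{proof}
Let $z,z'\in\cD$. By (a) and (b), the multiplicity of $X_{z'}$ in $\Theta_zX_{w_0}$ is $\dim\Hom(\Theta_{z^{-1}}\Theta_{z'}\cU_\lambda,X_{w_0})$. This is the coefficient of $\theta_{w_0}$ in $\theta_{z'}\theta_{z^{-1}}$.

The quotient $c_{z',z^{-1}}^{w_0}/\pi_0$ is bar-invariant, and it has degree at most $\af(w_0)-\ell(w_0)=0$. So it is a constant, namely Lusztig's coefficient $\gamma_{z',z^{-1},w_0}$. Since $w_0$ is a distinguished involution, this constant is $1$ if $z=z'\sim_Rw_0$, and $0$ otherwise. As $z\le_Rw_0$, we have $z\sim_Rw_0$ if and only if $z\in\cc$, by P10. Thus $\Theta_z(\cU/\cJ)$ is $X_z$ for $z\in\cc$ and is $0$ otherwise.

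The functor $\Theta_z$ is exact and commutes with direct sums. Hence $\Theta_zX\simeq\Theta_z(\cU/\cJ)\otimes_{\cU/\cJ}X$ for every $\cU/\cJ$-module $X$. Take $X=\Theta_{z'}(\cU/\cJ)$ and apply Proposition \ref{prop_lmbm}; the order of the factors is irrelevant because $K(\Pi)$ is commutative.
\end{proof}

\section{The module structure determines the grading}\label{sec_hecke}

\subsection{Graded characters from the affine Hecke algebra}

Let $W_a=W\ltimes\Lambda$ act on $\Lambda\otimes\mathbb R$, with $t_\mu$ acting as translation by $-\mu$. Let $\mathbf A$ be a fundamental alcove with vertex $0$, and let $\cH$ be the Hecke algebra of $W_a$. Let $\sM$ be the $\cH$-module induced from the character $H_s\mapsto v^{-1}$ of the Hecke algebra of $W$. It has a basis $M_y=H_yM_1$, with $y$ shortest in $yW$. We give $\sM$ the bilinear form for which this basis is orthonormal; the adjoint of $H_y$ is then $H_{y^{-1}}$.

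For a simple $G$-module $V$ and a dominant $\mu$, let $K_V^\mu(q)$ be Lusztig's $q$-analogue of $\dim V_\mu$. By \cite{LusSing,Kato}, the Kazhdan--Lusztig element of $\sM$ attached to $V$ is
\[
M_V=\sum_{\mu}\ \sum_{y\in Wt_\mu W}v^{2\langle\mu,\check\rho\rangle-\ell(y)}K_V^\mu(v^2)\,M_y,
\]
where $\mu$ is dominant and $y$ is shortest in $yW$. We have $H_sM_V=v^{-1}M_V$ for each simple reflection $s\in W$. For $b\in\cH$ we define a function on simple $G$-modules by
\[
[b](V):=\langle bM_1,M_V\rangle .
\]
The kernel $\cI$ of $b\mapsto bM_1$ is the left ideal spanned by the $C_w$ with $w$ not shortest in $wW$. Let $\cI^*$ be its image under the anti-automorphism $H_w\mapsto H_{w^{-1}}$. The map $[\,\cdot\,]$ vanishes on $\cI+\cI^*$.

Let $m_\mu$ be the shortest element of $Wt_\mu W$. At $v=1$ the function $[H_{m_\mu}]$ is $V\mapsto\dim V_\mu$. By unitriangularity, the functions $[C_{m_\mu}]$ are linearly independent, and they remain so at $v=1$.

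The next statement is essentially due to Ostrik and Bezrukavnikov. We indicate how to obtain the graded form that we need.

\begin{prop}\label{prop_ic}
Let $\cE$ be an irreducible equivariant local system on $\Orb$. There is a dominant weight $\mu$ such that $\af(m_\mu)=k$ and $\ch\Gamma(\Orb,\cE)=(-v)^k[C_{m_\mu}]$.
\end{prop}

\begin{proof}
The map $\ch$ is injective on $K^{G\times\C^\times}(\cN)$, and $[H_{m_\mu}]$ is the class of a graded Andersen--Jantzen sheaf. The $[C_{m_\mu}]$ form the canonical basis of \cite[\S2]{Ostrik}, where the parameter is our $-v$. They are fixed by the antilinear involution given by Grothendieck duality and the Chevalley involution. By \cite[Corollary 1, Theorem 4]{Bez09} and \cite{LusCells}, their values at $v=1$ are the classes of the simple perverse coherent sheaves, and the sheaf attached to $m_\mu$ has support of codimension $2\af(m_\mu)$ in $\cN$.

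Let $I_\mu$ be the class of the graded lift of this sheaf with leading term $[H_{m_\mu}]$; it is self-dual. We claim that $I_\mu=[C_{m_\mu}]$, and assume this for all $\nu<\mu$. Andersen--Jantzen sheaves are perverse coherent \cite{Bez03}, so
\[
[H_{m_\mu}]=I_\mu+\sum_{\nu<\mu}p_\nu I_\nu=[C_{m_\mu}]+\sum_{\nu<\mu}q_\nu I_\nu,
\qquad p_\nu\in\N[v^{\pm1}],\quad q_\nu\in v^{-1}\Z[v^{-1}].
\]
Each $p_\nu-q_\nu$ is bar-invariant, vanishes at $v=1$, and has non-negative coefficients in degrees $\ge0$. Hence it is zero, which proves the claim.

The ring of functions on the universal equivariant cover of $\Orb$ is Gorenstein with rational singularities \cite[\S6]{Br98}. Its canonical module is generated by the top power of the symplectic form, which has degree $N-k$. So its summand $\Gamma(\Orb,\cE)$ is Cohen--Macaulay, and $\Gamma(\Orb,\cE)[-k]$ is a simple perverse coherent sheaf. The canonical module of $\cN$ is generated in degree $N$. Therefore the dual of $\ch\Gamma(\Orb,\cE)$ is $v^{-2k}\ch\Gamma(\Orb,\cE')$ for a local system $\cE'$, and the self-dual lift has class $(-v)^{-k}\ch\Gamma(\Orb,\cE)$.
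\end{proof}

\subsection{Lifting the unipotent bimodules}

Choose $x\in W_a$ with $\xi:=x\lambda\in\overline{\mathbf A}$, and let $W_\xi$ be the stabilizer of $\xi$ in $W_a$. After replacing the triple by a $W$-conjugate, we may assume that $x$ is shortest in $W_\xi xW$. Conjugation by $x^{-1}$, followed by the projection to $W$, is an isomorphism of Coxeter groups from $W_\xi$ to $W_\lambda$. It maps $W_\xi\cap xWx^{-1}$ onto $W_0$. We use it to identify $W_\xi$ with $W_\lambda$, and we write $\cH_\lambda\subset\cH$ for the Hecke algebra of this group.

The module $\sM$ is the orthogonal direct sum of the $\cH_\lambda$-modules $\sM(x'):=\cH_\lambda M_{x'}$, where $x'$ runs over the shortest representatives of $W_\xi\backslash W_a/W$. We identify $\sM(x)$ with $\cH_\lambda C'_{w_0}$ by $M_x\mapsto C'_{w_0}$. For a simple reflection $s\in W_0$ we have $H_sH_x=H_xH_{s'}$ with $s'\in W$ simple, so $H_s$ acts on $H_xM_V$ by $v^{-1}$. Hence the component of $H_xM_V$ in $\sM(x)$ can be written as
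\begin{equation}\label{eq_rz}
\sum_{z\in\cD}r_z(V)\,C'_z,\qquad r_z(V)\in\Z[v^{\pm1}].
\end{equation}
At $v=1$, the coefficient of $M_{yx}$ in $H_xM_V$ is $\dim V_{y\lambda-\lambda}$, for $y\in W_\lambda$ shortest in $yW_0$. Comparison with \eqref{eq_ungraded} gives
\begin{equation}\label{eq_r1}
r_z(V)|_{v=1}=[X_z:V].
\end{equation}

\begin{thm}\label{thm_lift}
For every $z\in\cc$ we have $r_z=\ch R_{E_z}$.
\end{thm}

The proof uses two lemmas. Let $\cc'$ be the two-sided cell of $w_\lambda w_0$ in $W_\lambda$. It contains $w_\lambda\cc$, and $\af=k$ on $\cc'$.

\begin{lem}\label{lem_clean}
Let $x'<x$ be shortest in $W_\xi x'W$. Then $C_y\,\sM(x')=0$ for every $y\in\cc'$.
\end{lem}

\begin{proof}
Put $\eta:=\lambda-x^{-1}x'(0)$. Then $|\eta|=|x'^{-1}\xi|$, and the roots of $\Gv_\lambda$ take integer values on $\eta$. The stabilizer $W_0'$ of $\eta$ in $W_\lambda$ corresponds to $W_\xi\cap x'Wx'^{-1}$. Let $w_0'$ be its longest element.

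We first show that $|\eta|<|\lambda|$. Let $r\in W_a$ be a reflection and suppose $u<ru$. Then $0$ and $u\xi$ lie in the same closed half-space for $r$, so $|u\xi|\le|ru\xi|$. Equality holds only if $r$ fixes $0$ or $u\xi$, and then $WuW_\xi=WruW_\xi$. Apply this along a chain from $x'^{-1}$ to $x^{-1}$. These two elements lie in different double cosets, so the inequality is strict at some step.

Now suppose $C_y\sM(x')\ne0$. The elements $C_uM_{x'}$ with $u$ shortest in $uW_0'$ form a basis of $\sM(x')$, and $C_uM_{x'}=0$ for all other $u\in W_\lambda$. So $u\le_Ry$ for some $u$ shortest in $uW_0'$. Such a $u$ satisfies $w_\lambda w_0'\le_Lu$, whence $w_\lambda w_0'\le_{LR}w_\lambda w_0$.

To a two-sided cell of $W_\lambda$ attach the associated variety of the corresponding primitive ideals of $U(\gv_\lambda)$. This map reverses the order, see \cite[\S3]{BV}. It sends the cells of $w_\lambda w_0$ and $w_\lambda w_0'$ to the closures of the Richardson orbits of the parabolic subalgebras of $\gv_\lambda$ defined by $\lambda$ and $\eta$. The first orbit is that of $e$, because $e$ is even in $\gv_\lambda$. Hence a conjugate of $e$ lies in the sum of the eigenspaces of $\ad\eta$ with eigenvalues $\ge1$. The Jacobson--Morozov cocharacter is optimal for $e$ in the sense of Kempf and Rousseau, see \cite{Premet}. This gives $|\eta|\ge|h/2|=|\lambda|$, a contradiction.
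\end{proof}

\begin{lem}\label{lem_const}
For $y\in\cc'$ we have $[H_{x^{-1}}C_yH_x]=\sum_\mu\kappa_{y,\mu}[C_{m_\mu}]$, where the Laurent polynomials $\kappa_{y,\mu}$ satisfy:
\begin{enumerate}[label=(\roman*)]
\item if $\kappa_{y,\mu}(1)=0$, then $\kappa_{y,\mu}=0$;
\item if $\af(m_\mu)=k$, then $\kappa_{y,\mu}$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
The element $(C_x-H_x)M_1$ lies in the sum of the $\sM(x')$ with $x'<x$. So $C_y(C_x-H_x)\in\cI$ by Lemma \ref{lem_clean}. As $\cc'$ is stable under inversion, we also have $(C_{x^{-1}}-H_{x^{-1}})C_y\in\cI^*$. Therefore
\[
[H_{x^{-1}}C_yH_x]=[C_{x^{-1}}C_yC_x].
\]
For any $u\in W_\lambda$, let $\kappa_{u,\mu}$ be the coefficient of $C_{m_\mu}$ in $C_{x^{-1}}C_uC_x$. By (H1), $\kappa_{u,\mu}(-v)$ is bar-invariant, has non-negative coefficients, and has all its exponents of the same parity. This proves (i).

Next we show that $C_yC_x\equiv C_{yx}$ modulo $\cI$. If $y$ is not shortest in $yW_0$, both sides annihilate $M_1$. Otherwise $C_yC_xM_1=C_yM_x$ is bar-invariant and lies in $M_{yx}+\sum_uv^{-1}\Z[v^{-1}]M_u$. These two properties characterize $C_{yx}M_1$.

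Let $d\in\cc'$ be the distinguished involution in the right cell of $y$ in $W_\lambda$. By symmetry $C_{x^{-1}}C_d\equiv C_{x^{-1}d}$ modulo $\cI^*$. Hence $[C_{x^{-1}d}C_{yx}]=[C_{x^{-1}}C_dC_yC_x]$. Comparing the coefficients of $[C_{m_\mu}]$ and replacing $v$ by $-v$, we obtain
\[
c_{x^{-1}d,\,yx}^{\,m_\mu}(v)=\sum_{u\in W_\lambda}c_{d,y}^u(v)\,\kappa_{u,\mu}(-v).
\]
The left-hand side has degree at most $\af(m_\mu)$. All terms on the right have non-negative coefficients, and $c_{d,y}^y$ has degree $k$ by (H2). If $\af(m_\mu)=k$, it follows that $\kappa_{y,\mu}$ has degree at most $0$. Being bar-invariant, it is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lift}]
For $b,b'\in\cH_\lambda$ we have $\langle bM_x,b'M_x\rangle=v^{-\ell(w_0)}\langle bC'_{w_0},b'\rangle$, as one checks on the standard basis. So \eqref{eq_rz} and (H3) give
\[
r_z(V)=v^{\ell(w_0)}\langle H_xM_V,D_zM_x\rangle=v^{\ell(w_0)}[H_{x^{-1}}D_zH_x](V).
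\]
If $C_uM_x\neq0$, then $u$ is shortest in $uW_0$, and so $w_\lambda w_0\le_Lu$. Thus the cells strictly below $\cc'$ annihilate $M_x$. By (H4) there are an element $y\in\cc'$, and an integer $m$ independent of $z\in\cc$, such that
\[
r_z=\pm v^m[H_{x^{-1}}C_yH_x]=\pm v^m\sum_\mu\kappa_{y,\mu}[C_{m_\mu}].
\]

On the other hand, Proposition \ref{prop_ic} gives $\ch R_{E_z}=(-v)^k\sum_\mu n_\mu[C_{m_\mu}]$, where $n_\mu\in\N$ and $n_\mu=0$ unless $\af(m_\mu)=k$. By \eqref{eq_r1} and Proposition \ref{prop_lmbm}, the functions $r_z$ and $\ch R_{E_z}$ agree at $v=1$. Hence $\pm\kappa_{y,\mu}(1)=(-1)^kn_\mu$ for all $\mu$. Lemma \ref{lem_const} now gives $\pm\kappa_{y,\mu}=(-1)^kn_\mu$: use (i) if $n_\mu=0$, and (ii) otherwise. Thus $r_z=v^{m-k}\ch R_{E_z}$.

Finally take $z=w_0$ and $V$ trivial. Then $H_xM_V=M_x$, so $r_z(V)=1=\ch R^\Pi(V)$. This shows that $m=k$.
\end{proof}

\section{Small modules}\label{sec_small}

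The following theorem is the principal result of the paper.

\begin{thm}\label{thm_main}
There is a map $a\mapsto\bar a$ from the conjugacy classes of $A(e)$ to those of $\Pi$, with $\bar1=1$, such that the following hold for every small $G$-module $V$ and every $i\in\frac12\N$.
\begin{enumerate}[label=(\roman*)]
\item For all $a\in A(e)$,
\[
\tr\bigl(\bar a,\Hom_G(V,R_i)\bigr)=\tr\bigl(a,\Hom_W(V^T,H^{2i}(\cB_e))\bigr),
\]
unless $G$ is of type $\mathsf G_2$, $e$ is subregular, $V=\g$ and $i=2$. In that case the first space has dimension $1$ and the second is zero.
\item Without exception, $\dim\Hom_G(V,R_i^\Pi)=\dim\Hom_W(V^T,H^{2i}(\cB_e))^{A(e)}$.
\end{enumerate}
\end{thm}

We attach a complex of $A(e)$-modules to $V$ and compute its cohomology in two ways. The first computation is valid for all $V$ and gives the left-hand sides. The second uses smallness and gives the right-hand sides.

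\subsection{Hyperbolic localization}

Let $\Gr=\Gv((t))/\Gv[[t]]$, with base point $o$, and let $\IC_V$ be the intersection cohomology complex corresponding to $V$. We let $\C^\times$ act by
\[
\zeta\cdot g(t)=\zeta^hg(\zeta^2t)\zeta^{-h}.
\]
The fixed subgroup is $\Gv_\lambda$, embedded by $g\mapsto t^{-\lambda}gt^\lambda$. The component of the fixed locus through $o$ is $\cP=\Gv_\lambda/Q$, where $Q$ has Lie algebra $\mathfrak q=\bigoplus_{j\le0}\gv(2j)$. Its attractor $\cP^+$, for $\zeta\to0$, is the orbit of $o$ under the parahoric subgroup which fixes $\lambda$. Let $\iota\colon\cP^+\to\Gr$ be the inclusion and $p\colon\cP^+\to\cP$ the limit map. We define the $Q$-equivariant complex
\[
F_V:=p_!\,\iota^*\IC_V .
\]
The $Q$-orbits on $\cP$ are indexed by $\cD$. Let $\IC_z$ be their intersection cohomology complexes; $\IC_{w_0}$ is the skyscraper at $o$.

\begin{lem}\label{lem_hyp}
The complex $F_V$ is a direct sum of complexes $\IC_z[n]$. The multiplicity of $\IC_z[n]$ is the coefficient of $v^n$ in $r_z(V)$.
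\end{lem}

\begin{proof}
We work with mixed Hodge modules. The weight polynomials of the stalks of an Iwahori-constructible complex on $\Gr$ define its class in $\sM$. The class of $\IC_V$ is $M_V$. Convolution with the extension by zero $j_{x!}$ from the Schubert cell of $x$ multiplies classes by $H_x$.

Let $\mathbf P$ be the standard parahoric subgroup which fixes $\xi$, and let $\mathbf P^+$ be its pro-unipotent radical. Translation by a representative $\dot x$ maps $\cP^+$ onto $\mathbf P\dot xo$, and it maps the fibres of $p$ to the $\mathbf P^+$-orbits. Since $x$ is shortest in $W_\xi x$, its Schubert cell is a single $\mathbf P^+$-orbit. So $j_{x!}\star\IC_V$ is the $!$-average of $\dot x_*\IC_V$ over $\mathbf P^+$. Its restriction to $\mathbf P\dot xo$ is therefore $p^*F_V$, up to a shift and a twist independent of $V$.

Hence the class of $F_V$ is \eqref{eq_rz}, up to a power of $v$ independent of $V$. The trivial module shows that this power is $1$. By Braden's theorem \cite{Braden} the complex $F_V$ is pure. So it is a sum of shifted simple objects, and its class records their multiplicities.
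\end{proof}

\subsection{A Whittaker functor}

From now on we use holonomic $D$-modules, with the notation of constructible sheaves. Let $\cL$ be the exponential $D$-module on $\C$, normalized as a local system in degree $0$. Let $U\subset\Gv_\lambda$ be the unipotent subgroup with Lie algebra $\mathfrak u=\bigoplus_{j>0}\gv(2j)$. We identify $U$ with its open orbit $Uo\subset\cP$. The Killing form defines a homomorphism $\psi\colon U\to\C$ by $\psi(u)=\langle f,\log u\rangle$. For a $Q$-equivariant complex $F$ on $\cP$ we set
\[
\Wh(F):=R\Gamma_c(U,F|_U\otimes\psi^*\cL).
\]
The group $Z\subset Q$ preserves $U$ and $\psi$, so $A(e)$ acts on the cohomology of $\Wh(F)$.

\begin{lem}\label{lem_wh}
Each $\Wh(\IC_z)$ is concentrated in degree $0$, and it vanishes if $z\notin\cc$. The assignment $\theta_z\mapsto\Wh(\IC_z)$ is a ring homomorphism $\mathsf B\to K(A(e))$.
\end{lem}

\begin{proof}
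We claim that $\psi$ is non-trivial on the stabilizer in $U$ of every point outside $Uo$. Suppose that $\psi$ is trivial on $U\cap gQg^{-1}$. Taking orthogonals in $\gv_\lambda$, we find that $f+\mathfrak u^\perp$ meets $\Ad(g)\mathfrak q^\perp$. Now $f+\mathfrak u^\perp$ is the $U$-saturation of the Slodowy slice through $f$ in $\gv_\lambda$. This slice meets $\overline{\Gv_\lambda\cdot f}=\Gv_\lambda\cdot\mathfrak q^\perp$ only in $f$. So, after multiplying $g$ on the left by an element of $U$, we have $\Ad(g^{-1})f\in\mathfrak q^\perp\cap\Gv_\lambda\cdot f=Q\cdot f$. The centralizer of $f$ in $\Gv_\lambda$ lies in $Q$, so $g\in Q$. This proves the claim.

Let $j\colon U\to\cP$ be the inclusion and put $\cL':=(-\psi)^*\cL[\dim U]$. By the claim, a $(U,-\psi)$-equivariant complex on $\cP$ has no stalks or costalks outside $U$. Hence $\delta:=j_!\cL'=j_*\cL'$, and every such complex is the tensor product of $\delta$ with a complex of vector spaces. Taking the stalk at $o$ we get $Z$-equivariant isomorphisms
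\[
\delta\star F\simeq\delta\otimes\Wh(F),\qquad\Wh(F\star F')\simeq\Wh(F)\otimes\Wh(F'),
\]
the second by associativity of convolution.

Let $\alpha\colon U\times\cP\to\cP$ be the action map. Convolution is a proper direct image and $j_!\cL'=j_*\cL'$, so
\[
\delta\star F=\alpha_!(\cL'\boxtimes F)=\alpha_*(\cL'\boxtimes F).
\]
Since $\alpha$ is affine, $\alpha_!$ is left exact and $\alpha_*$ is right exact. So $\Wh(\IC_z)$ lies in degree $0$.

The multiplicity of $\IC_{z''}[n]$ in $\IC_z\star\IC_{z'}$ is the coefficient of $v^n$ in $c_{z,z'}^{z''}/\pi_0$. This gives the ring homomorphism.

Finally, let $z\notin\cc$. Then $n:=\af(z)-\ell(w_0)>0$ by P4 and P11. The distinguished involution $d$ in the left cell of $z$ belongs to $\cD$, and $\IC_z[n]$ is a summand of $\IC_z\star\IC_d$ by (H2). But $\Wh(\IC_z\star\IC_d)$ lies in degree $0$. Therefore $\Wh(\IC_z)=0$.
\end{proof}

By Lemmas \ref{lem_ring} and \ref{lem_wh}, the rule $E_z\mapsto\Wh(\IC_z)$ is a ring homomorphism $K(\Pi)\to K(A(e))$. Every ring homomorphism $K(\Pi)\to\C$ is evaluation at a conjugacy class. So for each $a\in A(e)$ there is a unique class $\bar a$ in $\Pi$ such that
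\[
\tr(a,\Wh(\IC_z))=\tr(\bar a,E_z^*)\qquad\text{for all }z\in\cc .
\]
For $a=1$ these numbers are non-negative and not all zero. Then the regular character of $\Pi$ does not vanish at $\bar1$, so $\bar1=1$. As $R=\bigoplus_{z\in\cc}R_{E_z}\otimes E_z^*$, Theorem \ref{thm_lift} and Lemma \ref{lem_hyp} give, for every simple $V$,
\begin{equation}\label{eq_first}
\tr\bigl(a,H^{-2i}\Wh(F_V)\bigr)=\tr\bigl(\bar a,\Hom_G(V,R_i)\bigr).
\end{equation}

\subsection{Springer fibres}

The kernel of the evaluation $\Gv[t^{-1}]\to\Gv$ at $t=\infty$ embeds in $\Gr$ as an open neighbourhood $\Gr^-$ of $o$. Let $\pi\colon\Gr^-\to\gv$ be the map which takes the coefficient of $t^{-1}$. For a $W$-module $\sigma$ let $S(\sigma)$ be the corresponding Springer sheaf on the nilpotent cone of $\gv$. It is normalized so that the sign character $\epsilon$ gives the skyscraper at $0$.

\begin{prop}[{\cite[Theorems 1.1, 1.3, Proposition 3.2]{AH}}]\label{prop_ah}
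Let $V$ be small. Then $\pi$ is finite on the support of $\IC_V|_{\Gr^-}$, and $\pi_*(\IC_V|_{\Gr^-})\simeq S(V^T\otimes\epsilon)$, except when $G$ is of type $\mathsf G_2$ and $V=\g$. In that case there is one more summand $S_c$, the intersection cohomology complex of the sign local system on the subregular orbit.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Put $S:=\pi_*(\IC_V|_{\Gr^-})$. The open set $\Gr^-$ is $\C^\times$-stable, and its fixed points are the loops $t^{-\lambda}ut^\lambda$ with $u\in U$. So $Y:=p^{-1}(U)$ is the set of points of $\Gr^-$ which have a limit in $\Gr^-$.

The map $\pi$ is equivariant when $\zeta$ acts on $\gv(j)$ by $\zeta^{j-2}$. It is proper on the support of $\IC_V$, so on that support $Y$ coincides with $\pi^{-1}(\gv({\ge2}))$. The function $\langle f,\pi(\cdot)\rangle$ is $\C^\times$-invariant and restricts to $\psi$ on $U$. Hence it equals $\psi\circ p$ on $Y$. Base change and the projection formula give
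\[
\Wh(F_V)\simeq R\Gamma_c\bigl(\gv({\ge2}),\,S\otimes\langle f,\cdot\rangle^*\cL\bigr).
\]
Let $\widehat S$ be the Fourier transform of $S$. The annihilator of $\gv({\ge2})$ is $\gv({\ge-1})$, so the last complex is $R\Gamma_c(\Sigma,\widehat S)$, where $\Sigma:=f+\gv({\ge-1})$. Here and below, identifications hold up to a shift and a character of $A(e)$ which do not depend on $V$.

By \cite{HK}, the Fourier transform of $S(\sigma\otimes\epsilon)$ is the $\sigma$-isotypic part of the Grothendieck--Springer sheaf. It is self-dual, and its stalk at $f$ is $\Hom_W(\sigma,H^*(\cB_f))[\dim\gv]$. The sheaf $S_c$ is cuspidal; it is self-dual, clean, and equal to its own Fourier transform \cite{LusFourier}.

The action $y\mapsto\zeta^2\Ad(\zeta^h)y$ contracts $\Sigma$ to $f$, and $\widehat S$ is equivariant for it. The space $\Sigma$ is transversal to the adjoint orbit at $f$, hence at each of its points. So $\widehat S|_\Sigma$ is self-dual up to a shift, and $R\Gamma_c(\Sigma,\widehat S)$ is dual to $R\Gamma(\Sigma,\widehat S)=\widehat S_f$. When the summand $S_c$ is absent, we conclude that
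\begin{equation}\label{eq_second}
H^{-n}\Wh(F_V)\simeq\Hom_W\bigl(V^T,H^n(\cB_f)\bigr)^*
\end{equation}
as $A(e)$-modules. The undetermined shift and character are trivial, as one sees by taking $V$ trivial. The module on the right is defined over $\mathbb Q$, so dualizing does not change its character.

The stalk of $S_c$ at $f$ vanishes unless $f$ is subregular. In that case it is the sign character in degree $-10=4-\dim\gv$. So $S_c$ adds the sign character to the right-hand side of \eqref{eq_second} for $n=4$, where $H^4(\cB_f)=0$ because $\dim\cB_f=1$. Together with \eqref{eq_first} this proves (i).

For (ii), let $z\ne w_0$ be such that a shift of $\IC_z$ occurs in $F_V$. We claim that $\Wh(\IC_z)^{A(e)}=0$. The support of $\IC_z|_U$ has positive dimension and lies in that of $\IC_V$. So $\pi\colon U\to\gv(2)$ is finite on it, and $\pi_*(\IC_z|_U)$ is a semisimple perverse sheaf with no summand supported at $0$. Its Fourier transform on $\gv(-2)$ therefore has no constant summand. The orbit of $f$ under the centralizer of $h$ is open in $\gv(-2)$, and its equivariant fundamental group is $A(e)$. Hence the stalk of the Fourier transform at $f$ has no $A(e)$-invariants. This stalk is $\Wh(\IC_z)$ up to a shift, and the claim follows.

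By Lemma \ref{lem_hyp}, the dimension of $H^{-2i}\Wh(F_V)^{A(e)}$ is thus the coefficient of $v^{2i}$ in $r_{w_0}(V)$. By Theorem \ref{thm_lift} we have $r_{w_0}=\ch R^\Pi$. Now take invariants in \eqref{eq_second}; the summand $S_c$ contributes none.
\end{proof}

\section{Remarks for Richardson and distinguished orbits}\label{sec_rk}

If $e$ is regular in a Levi subalgebra, then $\widetilde\Orb_L$ is a point and $R=\C[T^*(G/P)]$. The subregular element in type $\mathsf G_2$ is not of this kind, so the problem stated in the Introduction has a positive answer without exceptions.

\begin{cor}\label{cor_par}
Let $P$ be a standard parabolic subgroup of $G$ with Levi factor $L$, and let $e$ be regular nilpotent in the dual Levi subalgebra. For a small module $V$ of highest weight $\nu$,
\begin{align*}
\sum_i\dim\Hom_W\bigl(V^T,H^{2i}(\cB_e)\bigr)\,q^i
&=\sum_i\dim\Hom_G\bigl(V,\C[T^*(G/P)]_i\bigr)\,q^i\\
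&=\sum_{w\in W}(-1)^{\ell(w)}\wp_q\bigl(w(\nu+\rho)-\rho\bigr).
\end{align*}
Here $\rho$ is half the sum of the positive roots, and $\sum_\mu\wp_q(\mu)\mathrm e^\mu=\prod_\alpha(1-q\mathrm e^\alpha)^{-1}$, the product being over the positive roots which are not roots of $L$.
\end{cor}

\begin{proof}
The first equality is Theorem \ref{thm_main}(i) with $a=1$. The structure sheaf of $T^*(G/P)$ has no higher cohomology, by the Grauert--Riemenschneider theorem. So the second equality follows from Bott's theorem.
\end{proof}

In type $\mathsf A$, the value of this formula at $q=1$ is the Kostka number used in \cite{AC}. Smallness cannot be dropped, since by \cite{Br95} the first equality fails for $e=0$ whenever $V$ is not small.

At the other extreme, let $e$ be distinguished. Then $\widetilde\Orb_e$ is the universal equivariant cover of $\Orb$, and $R^\Pi=\C[\Orb]$. Choose $e'\in\Orb$ and an $\mathfrak{sl}_2$-triple $(e',h',f')$.

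\begin{cor}\label{cor_dist}
Let $e$ be distinguished, and let $\mathfrak t$ be the reflection representation of $W$.
\begin{enumerate}[label=(\roman*)]
\item For every small $V$ we have $\dim\Hom_G(V,\C[\Orb]_i)=\dim\Hom_W(V^T,H^{2i}(\cB_e))^{A(e)}$.
\item Unless $e$ is subregular in type $\mathsf G_2$, the multiplicity of $\mathfrak t$ in $H^{2i}(\cB_e)$ is the dimension of the $2i$-eigenspace of $\ad h'$ on the centre of the centralizer of $e'$ in $\g$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is Theorem \ref{thm_main}(ii). For (ii), apply Theorem \ref{thm_main}(i) to $V=\g$. The space $\Hom_G(\g,R)$ consists of the elements of $\g$ fixed by the identity component of the stabilizer of $e'$. These elements form the centre of the centralizer of $e'$.
\end{proof}

The degrees in which $\mathfrak t$ occurs in $H^*(\cB_e)$ have been determined case by case, see \cite{Sommers}. Corollary \ref{cor_dist}(ii) expresses them uniformly in terms of the dual orbit.

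\begin{eg}
Let $G$ be of type $\mathsf G_2$ and let $e$ be subregular. Then $\Orb$ is the subregular orbit and $A(e)\simeq\Pi\simeq S_3$. The small modules have dimensions $1$, $7$ and $14$. Table \ref{tab_g2} lists the graded multiplicity spaces as $S_3$-modules, with $\tau$ the two-dimensional simple module. The exceptional term $q^2\operatorname{sgn}$ agrees with the formula for $R$ in \cite[\S4]{Ostrik}.
\end{eg}

\begin{table}[ht]
\centering
{\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
$\dim V$ & $\Hom_G(V,R)$ & $\Hom_W(V^T,H^*(\cB_e))$\\ \hline
$1$ & $1$ & $1$\\ \hline
$7$ & $q\,\tau$ & $q\,\tau$\\ \hline
$14$ & $q+q^2\operatorname{sgn}$ & $q$\\ \hline
\end{tabular}}
\caption{The subregular element in type $\mathsf G_2$.}\label{tab_g2}
\end{table}

\begin{thebibliography}{99}

\bibitem{AH} P.~N. Achar and A.~Henderson. Geometric Satake, Springer correspondence, and small representations. \emph{Selecta Math.} 19 (2013).

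\bibitem{AL} D.~Alvis and G.~Lusztig. On Springer's correspondence for simple groups of type $E_n$ ($n=6,7,8$). \emph{Math. Proc. Cambridge Philos. Soc.} 92 (1982).

\bibitem{AC} F.~Ambrosio and M.~Costantini. Spherical birational sheets in reductive groups. arXiv preprint, 2020.

\bibitem{BV} D.~Barbasch and D.~A. Vogan. Unipotent representations of complex semisimple groups. \emph{Ann. of Math.} 121 (1985).

\bibitem{BG} J.~N. Bernstein and S.~I. Gelfand. Tensor products of finite and infinite dimensional representations of semisimple Lie algebras. \emph{Compositio Math.} 41 (1980).

\bibitem{Bez03} R.~Bezrukavnikov. Quasi-exceptional sets and equivariant coherent sheaves on the nilpotent cone. \emph{Represent. Theory} 7 (2003).

\bibitem{Bez09} R.~Bezrukavnikov. Perverse sheaves on affine flags and nilpotent cone of the Langlands dual group. \emph{Israel J. Math.} 170 (2009).

\bibitem{BBM} R.~Bezrukavnikov, A.~Braverman and I.~Mirkovi\'c. Some results about geometric Whittaker model. \emph{Adv. Math.} 186 (2004).

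\bibitem{Braden} T.~Braden. Hyperbolic localization of intersection cohomology. \emph{Transform. Groups} 8 (2003).

\bibitem{Br95} A.~Broer. The sum of generalized exponents and Chevalley's restriction theorem for modules of covariants. \emph{Indag. Math.} 6 (1995).

\bibitem{Br98} A.~Broer. Decomposition varieties in semisimple Lie algebras. \emph{Canad. J. Math.} 50 (1998).

\bibitem{Br99} A.~Broer. Hyperplane arrangements, Springer representations and exponents. In \emph{Advances in geometry}, Progr. Math. 172, Birkh\"auser, 1999.

\bibitem{CO} T.~Chmutova and V.~Ostrik. Calculating canonical distinguished involutions in the affine Weyl groups. \emph{Experiment. Math.} 11 (2002).

\bibitem{HKM} D.~K. Hoang, V.~Krylov and D.~Matvieievskyi. Around Hikita--Nakajima conjecture for nilpotent orbits and parabolic Slodowy varieties. arXiv:2410.20512.

\bibitem{HK} R.~Hotta and M.~Kashiwara. The invariant holonomic system on a semisimple Lie algebra. \emph{Invent. Math.} 75 (1984).

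\bibitem{Jantzen} J.~C. Jantzen. \emph{Einh\"ullende Algebren halbeinfacher Lie-Algebren}. Springer, 1983.

\bibitem{Kato} S.~Kato. Spherical functions and a $q$-analogue of Kostant's weight multiplicity formula. \emph{Invent. Math.} 66 (1982).

\bibitem{KL} D.~Kazhdan and G.~Lusztig. Representations of Coxeter groups and Hecke algebras. \emph{Invent. Math.} 53 (1979).

\bibitem{Losev} I.~Losev. Deformations of symplectic singularities and orbit method for semisimple Lie algebras. \emph{Selecta Math.} 28 (2022).

\bibitem{LMBM} I.~Losev, L.~Mason-Brown and D.~Matvieievskyi. \emph{Unipotent ideals and Harish-Chandra bimodules}. arXiv:2108.03453.

\bibitem{LusSing} G.~Lusztig. Singularities, character formulas, and a $q$-analog of weight multiplicities. \emph{Ast\'erisque} 101--102 (1983).

\bibitem{LusFourier} G.~Lusztig. Fourier transforms on a semisimple Lie algebra over $\mathbb F_q$. In \emph{Algebraic groups, Utrecht 1986}, Lecture Notes in Math. 1271, Springer, 1987.

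\bibitem{LusCells} G.~Lusztig. Cells in affine Weyl groups IV. \emph{J. Fac. Sci. Univ. Tokyo} 36 (1989).

\bibitem{LusHecke} G.~Lusztig. \emph{Hecke algebras with unequal parameters}. CRM Monograph Series 18, Amer. Math. Soc., 2003.

\bibitem{LusLong} G.~Lusztig. Action of longest element on a Hecke algebra cell module. \emph{Pacific J. Math.} 279 (2015).

\bibitem{MBMY} L.~Mason-Brown, D.~Matvieievskyi and S.~Yu. Unipotent representations of complex groups and extended Sommers duality. arXiv:2309.14853.

\bibitem{Mathas} A.~Mathas. On the left cell representations of Iwahori--Hecke algebras of finite Coxeter groups. \emph{J. London Math. Soc.} 54 (1996).

\bibitem{Nak} H.~Nakajima. S-dual of Hamiltonian $\mathbf G$ spaces and relative Langlands duality. arXiv:2409.06303.

\bibitem{Ostrik} V.~Ostrik. On the equivariant $K$-theory of the nilpotent cone. \emph{Represent. Theory} 4 (2000).

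\bibitem{Premet} A.~Premet. Nilpotent orbits in good characteristic and the Kempf--Rousseau theory. \emph{J. Algebra} 260 (2003).

\bibitem{Reeder} M.~Reeder. Small representations and minuscule Richardson orbits. \emph{Int. Math. Res. Not.} (2002).

\bibitem{SW} M.~Shimozono and J.~Weyman. Graded characters of modules supported in the closure of a nilpotent conjugacy class. \emph{European J. Combin.} 21 (2000).

\bibitem{Soergel} W.~Soergel. Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe. \emph{J. Amer. Math. Soc.} 3 (1990).

\bibitem{Sommers} E.~Sommers. Exterior powers of the reflection representation in Springer theory. \emph{Transform. Groups} 16 (2011).

\bibitem{ST} E.~Sommers and P.~Trapa. The adjoint representation in rings of functions. \emph{Represent. Theory} 1 (1997).

\end{thebibliography}

\end{document}
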